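\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Mm}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Span}{\operatorname{Span}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[An elementary approach to KMS weights]{An elementary approach to KMS weights on groupoid and graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomsen described by conformal measures the KMS weights for a class of cocycle actions on \'etale groupoid $C^*$-algebras, and deduced from this the inverse temperatures of the gauge action on the algebra of a cofinal graph. We give short proofs of both theorems, directly from the definition of a KMS weight. They use no modular theory, no equivalent reformulation of the KMS condition and no disintegration, and one of the two hypotheses of the groupoid theorem is not needed.
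\end{abstract}

\maketitle

\section{Introduction}

A continuous homomorphism $c:\G\to\R$ on an \'etale groupoid defines a one-parameter group $\sigma^c$ of automorphisms of the groupoid $C^*$-algebra. Its KMS states were related to measures on the unit space by Renault, \cite{Re}, and described in general by Neshveyev, \cite{N1}. Weights are harder to handle, because nothing in the definition says that a KMS weight is finite on the compactly supported functions, or that it is determined by its values there. The key theorem of Thomsen's paper \cite{Th1}, Theorem 2.2 there, overcomes this. It says that a KMS weight for $\sigma^c$ is given by a measure on the unit space when it is invariant under a second action $\sigma^{c_0}$ such that a) $\ker c_0$ has trivial isotropy and b) $\ker c_0$ is open.

From this Thomsen obtained his main result on graph algebras, Theorem 1.1 in \cite{Th1}. To state it, let $NW_G$ be the set of vertices of a graph $G$ that lie on a loop, and $\beta_0\in[0,\infty]$ the exponential growth rate of the number of loops at such a vertex.

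\begin{thm}[Thomsen]\label{main}
Let $G$ be a countable, row-finite and cofinal graph without sinks. The real numbers $\beta$ for which the gauge action on $C^*(G)$ has a $\beta$-KMS weight are
\begin{enumerate}
\item[1)] all $\beta\in\R$, when $NW_G$ is empty;
\item[2)] the single number $\beta_0$, when $NW_G$ is finite and non-empty;
\item[3)] all $\beta\geq\beta_0$, when $NW_G$ is infinite.
\end{enumerate}
\end{thm}

We prove both the groupoid theorem, as Theorem \ref{key} below, and Theorem \ref{main}.

The proof of the groupoid theorem in \cite{Th1} approximates the weight by a directed family of functionals, averages onto $C^*_r(\ker c_0)$, approximates the expectation onto the diagonal by inner maps, and concludes with a uniqueness theorem of Kustermans and Vaes. It also uses the reformulation of the KMS condition in terms of $\sigma^c_{-i\beta/2}$, cf. \cite{Ku}. A second route is the extension of Neshveyev's theorem to weights, obtained by Christensen and Thomsen for totally disconnected unit spaces, \cite{CT}, and by Christensen in general, \cite{Ch}. There the finiteness is derived from the reformulated KMS condition, in \cite{Ch} by way of the extension of the weight to a von Neumann algebra, and the description of the weights rests on Renault's disintegration theorem. Neshveyev has recently given an account of the disintegration approach under weaker countability assumptions, \cite{N2}. On either route Theorem \ref{main} requires in addition the solution of an eigenvalue problem. This is carried out in \cite{Th2}, separately in a transient case, as for Pruitt's theorem, \cite{P}, and in a recurrent case, following Vere-Jones, \cite{V}.

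The argument below has four parts.
\begin{enumerate}
\item[$\bullet$] For the weight of a conformal measure, the holomorphic function required by the KMS condition is written down as a single integral.
\item[$\bullet$] One application of Cauchy's theorem shows that a fixed Gaussian average maps the left ideal of a KMS weight into its adjoint. Finiteness on $C_c(\G)$ follows by inverting one element.
\item[$\bullet$] A function in $C_c(\G)$ that vanishes on the unit space is exactly a finite sum of commutators with the diagonal and differences $\sigma^{c_0}_t(k)-k$. The weight annihilates these, and lower semi-continuity then identifies it.
\item[$\bullet$] One limit of Green functions gives the eigenvectors in both of the cases 1) and 3), with no distinction between recurrence and transience.
\end{enumerate}
Besides the construction of the algebras we use only textbook analysis, K\"onig's lemma and the Perron--Frobenius theorem for finite matrices. Condition b) plays no role. That it can be dropped may also be deduced from \cite{Ch}, so the contribution here is the proof rather than the statement. The sources of the individual ideas are indicated where they are used. Two examples concerning the conditions a) and b) end the paper.

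\section{Conformal measures and KMS weights on groupoid $C^*$-algebras}

A \emph{weight} on a $C^*$-algebra $A$ is an additive and positively homogeneous map $\psi:A_+\to[0,\infty]$. It is \emph{proper} if it is non-zero, lower semi-continuous and finite on a dense subset of $A_+$. For a proper weight put
$$
\Nn=\{a\in A:\psi(a^*a)<\infty\},\qquad \Mm=\Span \Nn^*\Nn .
$$
We use the following elementary facts, cf. the beginning of \cite{Th3}. The space $\Nn$ is dense in $A$, and it is a left ideal in the unitization of $A$ because $a^*b^*ba\leq\|b\|^2a^*a$. The space $\Mm\subseteq\Nn\cap\Nn^*$ is a $*$-algebra whose positive elements are those of finite weight. The weight extends uniquely to a linear functional on $\Mm$, also called $\psi$, and $|\psi(a^*b)|^2\leq\psi(a^*a)\psi(b^*b)$ for $a,b\in\Nn$.

Let $\alpha$ be a continuous one-parameter group of automorphisms of $A$, let $\beta\in\R$, and let $D_\beta\subseteq\mathbb C$ be the closed strip between $\R$ and $\R+i\beta$. As in \cite{Th1} we use the definition of Combes, \cite{Co}. A proper weight $\psi$ is a \emph{$\beta$-KMS weight} for $\alpha$ if
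\begin{enumerate}
\item[i)] it is $\alpha$-invariant, and
\item[ii)] for all $a,b\in\Nn\cap\Nn^*$ some bounded continuous function $F$ on $D_\beta$, holomorphic in the interior, satisfies
$$
F(t)=\psi(a\alpha_t(b)),\qquad F(t+i\beta)=\psi(\alpha_t(b)a),\qquad t\in\R .
$$
\end{enumerate}
By the reflection principle $F$ is determined by its restriction to $\R$.

Let $\G$ be a second countable locally compact Hausdorff \'etale groupoid with range and source maps $r$ and $s$. Its unit space $X$ is open and closed in $\G$. Write $\G^x=r^{-1}(x)$, $\G_x=s^{-1}(x)$ and $\G^x_x=\G^x\cap\G_x$. The algebra $C^*_r(\G)$ is the completion of the convolution algebra $C_c(\G)$ in the norm $\sup_{x\in X}\|\pi_x(\,\cdot\,)\|$, where $\pi_x$ is the representation by left convolution on $l^2(\G_x)$. Restriction to $X$ defines a conditional expectation $P:C^*_r(\G)\to C_0(X)$. We denote the product in $C^*_r(\G)$ by juxtaposition and pointwise products by a dot, so that
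\begin{equation}\label{module}
dh=(d\circ r)\cdot h,\qquad hd=(d\circ s)\cdot h,\qquad d\in C_c(X),\ h\in C_c(\G).
\end{equation}
The action of a continuous homomorphism $c:\G\to\R$ is given on $C_c(\G)$ by $\sigma^c_t(h)=e^{itc}\cdot h$. It fixes $C_0(X)$ pointwise, and $P\circ\sigma_t^c=P$.

As in \cite{Re}, every $a\in C^*_r(\G)$ defines a continuous function on $\G$ by $a(g)=\langle\pi_{s(g)}(a)\delta_{s(g)},\delta_g\rangle$. Since $|a(g)|\leq\|a\|$, the formulas $a^*(g)=\overline{a(g^{-1})}$, $\sigma^c_t(a)=e^{itc}\cdot a$ and $P(a)=a|_X$ extend from $C_c(\G)$ to $C_r^*(\G)$. In particular,
\begin{equation}\label{parseval}
P(a^*a)(x)=\|\pi_x(a)\delta_x\|^2=\sum_{g\in\G_x}|a(g)|^2 .
\end{equation}

For a non-zero regular Borel measure $m$ on $X$ put
$$
\varphi_m(a)=\int_XP(a)\,dm,\qquad a\geq0 .
$$
This weight is lower semi-continuous by Fatou's lemma and finite on $h^*h$ for $h\in C_c(\G)$, so it is proper. It is invariant under every action $\sigma^c$. The measure $m$ also defines two regular Borel measures on $\G$,
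$$
\nu_s(B)=\int_X\#(B\cap\G_x)\,dm(x),\qquad \nu_r(B)=\int_X\#(B\cap\G^x)\,dm(x),
$$
which are interchanged by inversion. We call $m$ \emph{$(\G,c)$-conformal with exponent $\beta$} if
\begin{equation}\label{conformal}
d\nu_r=e^{-\beta c}\,d\nu_s .
\end{equation}
The definition in \cite{Th1} asks that $\nu_s(W)=\int_We^{\beta c}\,d\nu_r$ for all open bisections $W$. This is equivalent, because the relatively compact open bisections form a base closed under finite intersections, and measures that are finite and equal on such a base coincide.

The first result is contained in Proposition 2.1 of \cite{Th1}. Computing with $\nu_s$ and $\nu_r$ is Renault's method, \cite{Re}. By applying it to all of $\Nn\cap\Nn^*$, and not only to $C_c(\G)$, we avoid the approximations made in \cite{Th1}.

\begin{prop}\label{converse}
The weight $\varphi_m$ is a $\beta$-KMS weight for $\sigma^c$ if and only if $m$ is $(\G,c)$-conformal with exponent $\beta$.
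\end{prop}

\begin{proof}
By \eqref{parseval} we have $\varphi_m(a^*a)=\int|a|^2\,d\nu_s$. Let $a,b\in\Nn\cap\Nn^*$ and put $u(g)=a(g^{-1})b(g)$. By the Cauchy--Schwarz inequality $u$ is integrable for both $\nu_s$ and $\nu_r$, and polarization and inversion give
$$
\varphi_m(a\sigma^c_t(b))=\int e^{itc}\cdot u\,d\nu_s,\qquad
\varphi_m(\sigma^c_t(b)a)=\int e^{itc}\cdot u\,d\nu_r .
$$
Suppose that \eqref{conformal} holds. Since $|e^{izc}|\leq1+e^{-\beta c}$ for $z\in D_\beta$, the integrand in
$$
F(z)=\int e^{izc}\cdot u\,d\nu_s
$$
has an integrable majorant independent of $z\in D_\beta$. Thus $F$ is bounded and continuous on $D_\beta$ and holomorphic inside, and it has the boundary values in ii).

Conversely, suppose that $\varphi_m$ is a $\beta$-KMS weight. Every $u\in C_c(\G)$ arises as above from some $a,b\in C_c(\G)$. The integral $F$ is then entire, so it agrees on $D_\beta$ with the function in ii). Evaluation at $i\beta$ gives $\int e^{-\beta c}\cdot u\,d\nu_s=\int u\,d\nu_r$.
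\end{proof}

For positive elements the next lemma is a special case of Proposition 3.1 in \cite{Ch}, and for projections it is Lemma 3.1 in \cite{CT}. From these proofs we take the idea of approximating a local unit, familiar from the Pedersen ideal, and the use of Gaussian averages, which is standard, cf. \cite{Ku}. The estimate \eqref{estimate} replaces the general theory on which they rely.

\begin{lemma}\label{finite}
Let $\psi$ be a $\beta$-KMS weight for $\alpha$ on a $C^*$-algebra $A$. If $e,f\in A$ are fixed by $\alpha$ and $fe=f$, then $f\in\Nn^*$.
\end{lemma}

\begin{proof}
Let $\rho$ be the Gaussian probability measure on $\R$ with mean $0$ and variance $1/4$, and define a linear contraction of $A$ by $T(y)=\int\alpha_t(y)\,d\rho(t)$. We claim that
\begin{equation}\label{estimate}
\psi\bigl(T(y)T(y)^*\bigr)\leq e^{\beta^2}\psi(y^*y),\qquad y\in\Nn\cap\Nn^* .
\end{equation}
Let $F$ be the function in ii) for the pair $y^*,y$. By invariance and the Cauchy--Schwarz inequality,
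$$
\psi(\alpha_s(y)\alpha_t(y)^*)=F(s-t+i\beta),\qquad |F(t)|\leq\psi(y^*y),\qquad s,t\in\R .
$$
Choose Borel functions $\tau_n:\R\to\R$, each with finitely many values, such that $\tau_n(t)\to t$ for all $t$. The finite sums $y_n=\int\alpha_{\tau_n(t)}(y)\,d\rho(t)$ converge to $T(y)$ in norm, and
$$
\psi(y_ny_n^*)=\iint F(\tau_n(s)-\tau_n(t)+i\beta)\,d\rho(s)\,d\rho(t).
$$
Under $\rho\times\rho$ the variable $s-t$ is Gaussian with mean $0$ and variance $1/2$. Lower semi-continuity and bounded convergence therefore give
$$
\psi\bigl(T(y)T(y)^*\bigr)\leq\frac1{\sqrt\pi}\int_\R F(t+i\beta)e^{-t^2}\,dt
=\frac1{\sqrt\pi}\int_\R F(t)e^{-(t-i\beta)^2}\,dt .
$$
The equality is Cauchy's theorem, which applies since $F$ is bounded on $D_\beta$. As $|e^{-(t-i\beta)^2}|=e^{\beta^2-t^2}$, the claim follows.

Now choose $b\in\Nn$ with $\|b-e\|<1$, and $f_n\in\Nn^*$ with $f_n\to f$. Then $f_nb\in\Nn\cap\Nn^*$, so \eqref{estimate} and lower semi-continuity give
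$$
\psi\bigl(T(fb)T(fb)^*\bigr)\leq e^{\beta^2}\|f\|^2\psi(b^*b)<\infty .
$$
Thus $\Nn^*$ contains $T(fb)=f\bigl(1+T(b-e)\bigr)$. The second factor is invertible in the unitization, where $\Nn^*$ is a right ideal. Hence $f\in\Nn^*$.
\end{proof}

We come to Theorem 2.2 of \cite{Th1}, without the assumption that $\ker c_0$ is open. That commutation with the diagonal confines a functional to the isotropy is an idea going back to \cite{Re}, and cutting down by an approximate unit from $C_c(X)$ is also used in \cite{Th1} and \cite{Ch}.

\begin{thm}\label{key}
Let $c,c_0:\G\to\R$ be continuous homomorphisms such that $\G^x_x\cap\ker c_0=\{x\}$ for all $x\in X$. Every $\sigma^{c_0}$-invariant $\beta$-KMS weight $\psi$ for $\sigma^c$ on $C^*_r(\G)$ equals $\varphi_m$ for some regular Borel measure $m$ on $X$.
\end{thm}

\begin{proof}
For each $h\in C_c(\G)$ there is, by \eqref{module}, an $e\in C_c(X)$ with $eh=he=h$. Lemma \ref{finite} therefore gives $C_c(X)\subseteq\Nn\cap\Nn^*$, and then $h=e(he)$ shows that $C_c(\G)\subseteq\Mm$. Let $m$ be the regular Borel measure representing $\psi$ on $C_c(X)$. For $a\in\Mm$ and $d\in C_c(X)$ the function in ii) for the pair $a,d$ is constant on $\R$, hence constant. So
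\begin{equation}\label{central}
\psi(ad)=\psi(da),\qquad a\in\Mm,\ d\in\mathbb C1+C_c(X).
\end{equation}

Consider the continuous functions $\chi$ on $\G$ of the forms
$$
\chi=d\circ r-d\circ s\quad(d\in C_c(X))\qquad\text{and}\qquad\chi=e^{itc_0}-1\quad(t\in\R).
$$
For $k\in C_c(\G)$ the function $\chi\cdot k$ is $dk-kd$ or $\sigma^{c_0}_t(k)-k$, so $\psi(\chi\cdot k)=0$. The functions $\chi$ have no common zero outside $X$, since a common zero $g$ satisfies $r(g)=s(g)$ and $c_0(g)=0$. Let $h\in C_c(\G)$. The support of $h_0=h-P(h)$ is compact and disjoint from $X$, so there are $\chi_1,\dots,\chi_n$ with $\sum_l|\chi_l|^2>0$ on it. Then
$$
h_0=\sum_{j=1}^n\chi_j\cdot k_j,\qquad\text{where}\quad
k_j=\frac{\overline{\chi_j}\cdot h_0}{\sum_l|\chi_l|^2}\in C_c(\G)
$$
is taken to be zero off the support of $h_0$. Hence $\psi(h_0)=0$, that is,
\begin{equation}\label{oncc}
\psi(h)=\int_XP(h)\,dm,\qquad h\in C_c(\G).
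\end{equation}

Let $e\in C_c(X)$, $0\leq e\leq1$. The functionals $a\mapsto\psi(eae)$ and $a\mapsto\int e^2P(a)\,dm$ are positive and defined on all of $C^*_r(\G)$, hence bounded. By \eqref{oncc} they are equal. Moreover, $\psi(eae)\leq\psi(a)$ for $a\geq0$. Indeed, we may assume that $\psi(a)<\infty$, and with $e'=\sqrt{1-e^2}\in1+C_c(X)$ we get from \eqref{central} that
$$
\psi(eae)+\psi(e'ae')=\psi(e^2a)+\psi((1-e^2)a)=\psi(a).
$$
Take an increasing sequence $(e_n)$ of such functions which is eventually $1$ on each compact subset of $X$. For $a\geq0$ we have $e_nae_n\to a$, so lower semi-continuity, the last inequality and monotone convergence yield
\[
\psi(a)=\lim_n\psi(e_nae_n)=\lim_n\int_Xe_n^2P(a)\,dm=\varphi_m(a).\qedhere
\]
\end{proof}

A regular measure is determined by its integrals over $C_c(X)$, so together with Proposition \ref{converse} this gives the following.

\begin{cor}\label{bijection}
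For $c$ and $c_0$ as in Theorem \ref{key}, the $\sigma^{c_0}$-invariant $\beta$-KMS weights for $\sigma^c$ correspond bijectively, via $m\mapsto\varphi_m$, to the non-zero $(\G,c)$-conformal measures with exponent $\beta$. If $c_0=c$, these are all the $\beta$-KMS weights for $\sigma^c$.
\end{cor}

\section{KMS weights for the gauge action on graph $C^*$-algebras}

\subsection{KMS weights and eigenvectors}

Let $G$ be a countable directed graph in which every vertex emits a finite, non-zero number of edges. Let $V$ be its vertex set and, from now on, $A$ its adjacency matrix. Thus $A^n_{vw}$ is the number of paths of length $n$ from $v$ to $w$. A finite path $\mu$ has length $|\mu|$ and terminal vertex $r(\mu)$, and vertices count as paths of length $0$.

We recall the groupoid of $G$ from \cite{KPRR}. Its unit space $X$ is the space of infinite paths, in which the cylinders $Z(\mu)$ of paths beginning with $\mu$ form a base of compact open sets. The groupoid $\G\subseteq X\times\mathbb Z\times X$ is the union of the sets
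$$
Z(\mu,\lambda)=\{(\mu p,|\mu|-|\lambda|,\lambda p):p\in Z(r(\mu))\},\qquad r(\mu)=r(\lambda).
$$
These are compact open bisections with range $Z(\mu)$ and source $Z(\lambda)$. They form a base, and any two of them are disjoint or nested. We have $C^*(G)=C^*_r(\G)$, and the gauge action is $\sigma^c$ for $c(p,k,q)=k$.

By an \emph{$e^\beta$-eigenvector} we mean a non-zero $\xi:V\to[0,\infty)$ with $A\xi=e^\beta\xi$. The passage from measures to eigenvectors is the same as in \cite{Th1}.

\begin{prop}\label{vectors}
The $\beta$-KMS weights for the gauge action correspond bijectively to the $e^\beta$-eigenvectors.
\end{prop}

\begin{proof}
Corollary \ref{bijection} applies with $c_0=c$, since $(p,0,p)$ is a unit. It suffices to test \eqref{conformal} on the sets $Z(\mu,\lambda)$, where it reads $e^{\beta|\mu|}m(Z(\mu))=e^{\beta|\lambda|}m(Z(\lambda))$. So $m$ is conformal if and only if
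$$
m(Z(\mu))=e^{-\beta|\mu|}\xi_{r(\mu)}\qquad\text{for all }\mu,
$$
where $\xi_v=m(Z(v))$. Each $Z(\mu)$ is the disjoint union of the cylinders of the one-edge extensions of $\mu$. For a given $\xi\geq0$ the displayed formula therefore defines a finitely additive function on the ring of compact open sets exactly when $A\xi=e^\beta\xi$. Such a function is countably additive by compactness, and so extends uniquely to a regular Borel measure.
\end{proof}

\subsection{The inverse temperatures of a cofinal graph}

For $u\in V$ let $H_u$ be the set of vertices that can be reached from $u$, including $u$. No path leaves $H_u$. The graph is \emph{cofinal} if every infinite path meets every $H_u$, and we assume this now. Then for all $u,v\in V$,
\begin{equation}\label{konig}
\text{all sufficiently long paths from $v$ end in $H_u$.}
\end{equation}
Otherwise K\"onig's lemma would give an infinite path from $v$ avoiding $H_u$.

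Fix a vertex $o$, chosen in $NW_G$ if this set is non-empty, and put
$$
H=H_o,\qquad \beta_0=\log\Bigl(\limsup_{n\to\infty}\,(A^n_{oo})^{1/n}\Bigr).
$$
If $NW_G$ is empty, then $\beta_0=-\infty$, and $H$ is infinite because there are no sinks. If $NW_G$ is non-empty, cofinality applied to periodic paths shows that every vertex can reach every element of $NW_G$. Hence $H=NW_G$, and $A$ is irreducible on $H$. In view of Proposition \ref{vectors}, Theorem \ref{main} thus says that an $e^\beta$-eigenvector exists exactly for $\beta\geq\beta_0$ when $H$ is infinite, and exactly for $\beta=\beta_0$ when $H$ is finite.

The reduction to $H$ in the following proof is taken from \cite{Th2}. The limit of quotients of Green functions, which is used there in the transient case, is the classical Martin construction, and approaching the critical value from above is familiar from random walks, cf. Section 7 in \cite{Wo}.

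\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\eta:H\to[0,\infty)$ satisfies $A\eta=e^\beta\eta$ on $H$. By \eqref{konig}, for each $v\in V$ the number
$$
\xi_v=e^{-n\beta}\sum_{w\in H}A^n_{vw}\eta_w
$$
is independent of $n$ for $n$ large. The vector $\xi$ extends $\eta$, and $A\xi=e^\beta\xi$ by row-finiteness. Conversely, every $e^\beta$-eigenvector is recovered from its restriction to $H$ by this formula. We may therefore restrict $A$ and all vectors to $H$.

For $v\in H$ let $l(v)$ be the length of some path from $o$ to $v$. If $\tau\in\R$, $\xi\geq0$ and $A\xi\leq e^\tau\xi$, then
\begin{equation}\label{harnack}
\xi_v\leq(A^{l(v)}\xi)_o\leq e^{l(v)\tau}\xi_o .
\end{equation}
In particular an $e^\beta$-eigenvector has $\xi_o>0$, and $A^n_{oo}\xi_o\leq e^{n\beta}\xi_o$ shows that $\beta\geq\beta_0$.

Next we show that
$$
g_\tau(v,w)=\sum_{n=0}^\infty e^{-n\tau}A^n_{vw}<\infty,\qquad \tau>\beta_0,\ v,w\in H .
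$$
If $NW_G$ is non-empty, there is a path from $w$ to $o$, of length $j$ say, and $A^n_{vw}\leq A_{oo}^{l(v)+n+j}$ gives the convergence. If $NW_G$ is empty, take an edge from $w$ to some vertex $u$. Then $w\notin H_u$, so $A^n_{vw}=0$ for large $n$ by \eqref{konig}.

Suppose that $H$ is infinite and $\beta\geq\beta_0$. Choose distinct vertices $w_1,w_2,\ldots$ in $H$ and put
$$
\tau_k=\beta+\frac1k,\qquad \xi^k_v=\frac{g_{\tau_k}(v,w_k)}{g_{\tau_k}(o,w_k)} .
$$
The denominator is positive because $w_k\in H$. Shifting the index in the series shows that $A\xi^k\leq e^{\tau_k}\xi^k$, with equality at every vertex except $w_k$. Since $\xi^k_o=1$, it follows from \eqref{harnack} that a subsequence converges pointwise to a vector $\xi$ with $\xi_o=1$. Each row of $A$ has finitely many non-zero entries and each vertex occurs at most once among the $w_k$, so $A\xi=e^\beta\xi$.

Suppose that $H$ is finite. An $e^\beta$-eigenvector $\xi$ with $\beta>\beta_0$ would give
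$$
\infty=\sum_{n=0}^\infty e^{-n\beta}(A^n\xi)_o=\sum_{w\in H}g_\beta(o,w)\xi_w<\infty ,
$$
so $\beta_0$ is the only possible value. By the Perron--Frobenius theorem the finite irreducible matrix $A$ has a positive eigenvector with a positive eigenvalue, so this value occurs.
\end{proof}

\section{Examples}

The first example satisfies condition a) of the introduction but not b). The second shows that a) cannot be omitted.

\begin{example}
Let $\G$ be the product of the space $\R$ with the full equivalence relation on $\{0,1\}$, so that $C^*_r(\G)=C_0(\R,M_2(\mathbb C))$, and let $c(x,j,k)=(j-k)x$. The isotropy is trivial, but $\ker c$ is not open. A measure on $X=\R\times\{0,1\}$ is a pair $m_0,m_1$ of measures on $\R$, and \eqref{conformal} says that $dm_1(x)=e^{-\beta x}\,dm_0(x)$. By Corollary \ref{bijection} the $\beta$-KMS weights for $\sigma^c$ are
$$
a\mapsto\int_\R\bigl(a_{00}(x)+e^{-\beta x}a_{11}(x)\bigr)\,dm_0(x),
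$$
where $m_0$ is any non-zero regular Borel measure on $\R$.
\end{example}

\begin{example}
Let $\G=\mathbb Z$ and $c=c_0=0$. Every state on $C^*_r(\G)=C(\mathbb T)$ is a $\sigma^{c_0}$-invariant $\beta$-KMS weight for $\sigma^c$, but only the Haar state has the form $\varphi_m$.
\end{example}

\begin{thebibliography}{KPRR}

\bibitem[Ch]{Ch} J. Christensen, \emph{The structure of KMS weights on \'etale groupoid $C^*$-algebras}, J. Noncommut. Geom. \textbf{17} (2023), 663--691; arXiv:2005.01792.

\bibitem[CT]{CT} J. Christensen and K. Thomsen, \emph{Diagonality of actions and KMS weights}, arXiv:1512.05086.

\bibitem[Co]{Co} F. Combes, \emph{Poids associ\'e \`a une alg\`ebre hilbertienne \`a gauche}, Compositio Math. \textbf{23} (1971), 49--77.

\bibitem[KPRR]{KPRR} A. Kumjian, D. Pask, I. Raeburn and J. Renault, \emph{Graphs, groupoids, and Cuntz--Krieger algebras}, J. Funct. Anal. \textbf{144} (1997), 505--541.

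\bibitem[Ku]{Ku} J. Kustermans, \emph{KMS-weights on $C^*$-algebras}, arXiv:funct-an/9704008.

\bibitem[N1]{N1} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013), 513--530.

\bibitem[N2]{N2} S. Neshveyev, \emph{A disintegration theorem for non-second-countable \'etale groupoids}, arXiv:2607.06010.

\bibitem[P]{P} W. E. Pruitt, \emph{Eigenvalues of non-negative matrices}, Ann. Math. Statist. \textbf{35} (1964), 1797--1800.

\bibitem[Re]{Re} J. Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Mathematics 793, Springer, 1980.

\bibitem[Th1]{Th1} K. Thomsen, \emph{KMS weights on groupoid and graph $C^*$-algebras}, J. Funct. Anal. \textbf{266} (2014), 2959--2988; arXiv:1306.5118.

\bibitem[Th2]{Th2} K. Thomsen, \emph{On the positive eigenvalues and eigenvectors of a non-negative matrix}, arXiv:1306.5116.

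\bibitem[Th3]{Th3} K. Thomsen, \emph{An introduction to KMS weights}, Lecture Notes in Mathematics 2362, Springer; arXiv:2204.01125.

\bibitem[V]{V} D. Vere-Jones, \emph{Ergodic properties of nonnegative matrices I}, Pacific J. Math. \textbf{22} (1967), 361--386.

\bibitem[Wo]{Wo} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
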